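# Sharp area bounds for monotone Lagrangian tori in ℂP²

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh conjectured in 1990 that the Clifford torus in ℂP² has least area in its Hamiltonian isotopy class. We prove the conjectured inequality, with its equality case, for every monotone Lagrangian torus whose conformal type lies outside an explicit relatively compact set. That set occupies less than 15% of the relevant moduli space. We also prove, with no conformal hypothesis, that every Hamiltonian image of the Chekanov torus or of any other exotic Vianna torus has larger area than the Clifford torus. The lower bound is given by Markov numbers. No assumption on curvature or stationarity is made. Oh's conjecture remains open on the exceptional set.

## 1. Introduction

Give ℂP² the Fubini–Study metric of holomorphic sectional curvature 4, with Kähler form ω. Complex lines have area π. The Clifford torus $T=\{|z_0|=|z_1|=|z_2|\}$ has area

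$$A_0=\frac{4\pi^2}{3\sqrt3}=7.597\ldots$$

Montiel and Urbano [MU] conjectured that $T$ minimizes the Willmore-type functional $\int(2+|H|^2)\,dA$ among tori, or at least among Lagrangian tori. Wang and Xie [WX] proved that $T$ is strictly Willmore-stable. Wang, Xie and Zhao [WXZ] then disproved the conjecture for general tori and proved that every Lagrangian torus $L$ satisfies

$$\operatorname{Area}(L)+\tfrac12\int_L|H|^2\,dA\ \ge\ A_0. \tag{1}$$

An older question is when the curvature term in (1) can be deleted. Some hypothesis is needed, since Lagrangian tori can be arbitrarily small.

**Oh's conjecture** [O]. *For every Hamiltonian diffeomorphism φ of ℂP², $\operatorname{Area}\varphi(T)\ge A_0$.*

### Previous results

- Oh [O] proved that $T$ is Hamiltonian stable.
- Goldstein [G] combined Floer homology with integral geometry to prove $\operatorname{Area}\varphi(T)\ge\frac3\pi A_0=7.255\ldots$ To my knowledge this is still the best general bound. See [DE] for a recent discussion.
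- Integral geometry gives sharp results for $\mathbb{RP}^n\subset\mathbb{CP}^n$ (Kleiner and Oh [O]) and for the product of equators in $S^2\times S^2$ [IOS].
- In ℂ², Lee and Yeon [LY] proved the Lagrangian Willmore conjecture. As they explain, this would give the corresponding area bound if a smooth area minimizer were known to exist.

### Definitions

The *action* of a loop $c$ in ℂP² is

$$a(c)=\frac1\pi\int_D\omega\ \in\mathbb R/\mathbb Z,$$

where $D$ is any disc bounded by $c$. It is invariant under symplectomorphisms. On a Lagrangian torus $L$ it defines a homomorphism $a:H_1(L;\mathbb Z)\to\mathbb R/\mathbb Z$.

All Lagrangian tori below are smooth and embedded. The torus $L$ is *monotone* if $\omega=\frac\pi6\mu$ on $H_2(\mathbb{CP}^2,L)$, where μ is the Maslov index. Every $\varphi(T)$ is monotone. For a monotone torus the image of $a$ is $\{0,\pm\frac13\}$ (see §2.3).

The induced metric makes $L$ conformal to $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, where

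$$\operatorname{Im}\tau>0,\qquad|\operatorname{Re}\tau|\le\tfrac12,\qquad|\tau|\ge1.$$

We identify $H_1(L;\mathbb Z)$ with this lattice, so that $1$ is a shortest nonzero class. Call a monotone torus **exceptional** if all of the following hold:

$$a(1)=0,\qquad|\tau|>1,\qquad\operatorname{Im}\tau\le\tfrac{\sqrt3}{2}|\tau|^2,\qquad\operatorname{Im}\tau<\tfrac{16}{5}. \tag{2}$$

### New results

**Theorem A.** *Let $L\subset\mathbb{CP}^2$ be a monotone Lagrangian torus that is not exceptional. Then $\operatorname{Area}(L)\ge A_0$, with equality only if $L$ is congruent to $T$.*

In particular, every monotone torus of area at most $A_0$ has $\operatorname{Im}\tau<16/5$. So conformal degeneration cannot occur at or below the conjectured minimum.

The next corollary gives hypotheses that do not mention the conformal type.

**Corollary.** *Let φ be a Hamiltonian diffeomorphism. In each of the following cases, $\operatorname{Area}\varphi(T)\ge A_0$, with equality only if $\varphi(T)$ is congruent to $T$.*

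1. *The map $\varphi|_T$ is 3-quasiconformal, that is, the ratio of the singular values of its differential is at most 3.*
2. *$\varphi=\varphi_1$ for a Hamiltonian isotopy $\varphi_s$ that keeps $T$ inside*
$$N=\{[z]:|z|=1,\ |z_j|\ge\tfrac13\text{ for all }j\}.$$
3. *φ commutes with the cyclic permutation of the coordinates.*

The region $N$ has $4/9$ of the volume of ℂP², and case 2 puts no bound on derivatives.

Vianna [V] constructed a monotone torus $T(p^2,q^2,r^2)$ for each Markov triple

$$p^2+q^2+r^2=3pqr,\qquad 1\le p\le q\le r,$$

and showed that no two are Hamiltonian isotopic. The triple $(1,1,1)$ gives $T$, and $(1,1,2)$ gives the Chekanov torus.

**Theorem B.** *If $(p,q,r)\ne(1,1,1)$, then every torus $L$ Hamiltonian isotopic to $T(p^2,q^2,r^2)$ satisfies*

$$\operatorname{Area}(L)\ \ge\ \frac{4\pi}{3}\cdot\frac{r}{pq}\ \ge\ \frac{8\pi}{3}=8.377\ldots>A_0.$$

I know of no earlier bound that separates any exotic Hamiltonian class from the Clifford torus by area.

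Part of the argument applies to every toric fibre $T_t=\{|z_j|^2=t_j\}$, where $t_j>0$ and $t_0+t_1+t_2=1$. Let $\gamma_j\in H_1(T_t)$ be the class obtained by rotating $z_j$. Then $\gamma_0+\gamma_1+\gamma_2=0$.

**Theorem C.** *Let φ be a Hamiltonian diffeomorphism. Suppose that the three classes $\varphi_*\gamma_j$ are the sides of a non-obtuse triangle in the flat metric conformal to $\varphi(T_t)$. Then $\operatorname{Area}\varphi(T_t)\ge\operatorname{Area}T_t$, with equality only if $\varphi(T_t)$ is congruent to $T_t$.*

**What is not proved.** These results do not settle Oh's conjecture in full. For exceptional tori in the Clifford class I do not improve Goldstein's constant.

### Method

The sharp constant comes from the isoholonomic inequality for loops in projective space (see [M], [HS]) together with Loewner's averaging over parallel flat geodesics (see [P]). The Clifford torus is extremal for both. Averaging over such geodesics is also central to the recent proof of the Willmore conjecture in $S^n$ by Ni and Wang [NW].

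This argument fails when the shortest class has zero action. There we use a different one. Every complex line must meet the torus, a small disc spanning a short loop, or one particular holomorphic disc. Crofton's formula then forces the torus to be large. A similar count of lines proves Theorem B.

## 2. Quoted results

### 2.1 Crofton's formula

Let $\mathbf P$ be the unitarily invariant probability measure on complex lines $\ell\subset\mathbb{CP}^2$. Let $u$ be a Lipschitz map from a compact oriented surface to ℂP². Write $u^*\omega=C\,dA$, so that $|C|\le1$. Then

$$\int\#u^{-1}(\ell)\,d\mathbf P(\ell)=\frac1{2\pi}\int(1+C^2)\,dA. \tag{3}$$

This is a case of the kinematic formula [H]. It holds for Lipschitz maps by the area formula.

To check the constant, write $\ell=\{\langle z,w\rangle=0\}$ with $w$ a standard complex Gaussian vector. For a unit vector $z$, the variable $\langle z,w\rangle$ has density $1/\pi$ at zero and is independent of its horizontal derivatives. Its Jacobian along the surface is a Hermitian form in $w$ with eigenvalues $(C+1)/2$, $(C-1)/2$ and $0$. The mean absolute value of that form is $(1+C^2)/2$.

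We use three consequences of (3).

* **(C1)** The lines meeting a Lipschitz disc $S$ have measure at most $\operatorname{Area}(S)/\pi$.
* **(C2)** The lines meeting a Lagrangian torus $L$ have measure at most $\operatorname{Area}(L)/4\pi$.
* **(C3)** A holomorphic disc $D$ meets a random line in $\frac1\pi\int_D\omega$ points on average.

For (C2), note that $C=0$ and that $[L]=0$ in $H_2(\mathbb{CP}^2)$, because $\int_L\omega=0$. So almost every line meets $L$ in an even number of points.

### 2.2 Filling short loops in a sphere

**(F)** *A closed curve of length $l<2\pi$ in the unit sphere $S^5$ bounds a Lipschitz disc in $S^5$ of area at most $2\pi-\sqrt{4\pi^2-l^2}$.*

By Reshetnyak's majorization theorem [R], there is a convex region in the unit 2-sphere with perimeter $l$, and a 1-Lipschitz map from it to $S^5$ whose boundary values trace the curve. The region has area $F\le2\pi$. The spherical isoperimetric inequality $F(4\pi-F)\le l^2$ now gives (F).

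### 2.3 Holomorphic discs

Let $L$ be a monotone torus and let Λ denote the class of a line. Since $[L]=0$, there is an exact sequence

$$0\to\mathbb Z\Lambda\to H_2(\mathbb{CP}^2,L)\xrightarrow{\ \partial\ }H_1(L)\to0. \tag{4}$$

For a class β of Maslov index 2, let $n_\beta$ be the algebraic count of pseudoholomorphic discs in class β through a generic point of $L$. This count is independent of the generic compatible almost complex structure and is invariant under symplectomorphisms.

If $n_\beta\ne0$, then β is represented by a disc that is holomorphic for the standard complex structure. This follows from Gromov compactness. No bubbling occurs, because $\omega(\beta)=\pi/3$ is the least positive area.

We use the following computations.

* **(D1)** (Cho [C]) For $T$, three classes have $n_\beta\ne0$, and their boundaries are $\gamma_0,\gamma_1,\gamma_2$.
* **(D2)** (Vianna [V]) For $T(p^2,q^2,r^2)$, the convex hull of $\{\partial\beta:n_\beta\ne0\}$ is the triangle spanned by the primitive ray generators of the fan of $\mathbb{CP}(p^2,q^2,r^2)$. Thus there are classes $\beta_1,\beta_2,\beta_3$ with $n_{\beta_i}\ne0$ and $p^2\partial\beta_1+q^2\partial\beta_2+r^2\partial\beta_3=0$.
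* **(D3)** (Tonkonog [T]) For every monotone torus in ℂP², the constant term of $\big(\sum_\beta n_\beta x^{\partial\beta}\big)^3$ is nonzero. It is $3!$ times the cubic coefficient of the quantum period $\sum_k s^{3k}/(k!)^3$.

Each of these gives, for the tori it covers, the following statement.

**(D)** *There are holomorphic discs of area $\pi/3$ with boundary on $L$, in classes $\beta_i$, and weights $w_i>0$, such that $\sum_i w_i\,\partial\beta_i=0$.*

For Hamiltonian images of $T$, only (D1) is needed.

Maslov indices on a torus are even, so $a$ takes values in $\{0,\pm\frac13\}$. By (D), it is not identically zero.

## 3. Loops with nonzero action

Regard ℂP² as $S^5/S^1$. The connection form $\alpha=\operatorname{Im}\langle dz,z\rangle$ has $d\alpha$ equal to the pullback of $2\omega$. A lift $z$ of a curve is *horizontal* if $\langle z',z\rangle=0$. A horizontal lift has the same speed as the curve. By Stokes' theorem, a horizontal lift of a loop $c:\mathbb R/2\pi\mathbb Z\to\mathbb{CP}^2$ satisfies

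$$z(s+2\pi)=e^{-2\pi i\,a(c)}z(s). \tag{5}$$

**Lemma 1 (isoholonomic inequality).** *Let $c$ be a smooth loop with $a(c)\equiv t$, where $0<t<1$. Then*

$$\frac1{2\pi}\int_0^{2\pi}|c'|^2\,ds\ \ge\ t(1-t).$$

*If equality holds, a horizontal lift has the form $z=e^{-its}(v_0+v_1e^{is})$, with $v_0\perp v_1$, $|v_0|^2=1-t$ and $|v_1|^2=t$.*

*Proof.* By (5), we can write $z=\sum_{k\in\mathbb Z}v_ke^{i(k-t)s}$. Integrating $|z|^2=1$ and $\langle z',z\rangle=0$ gives

$$\sum_k|v_k|^2=1,\qquad\sum_k k|v_k|^2=t.$$

Hence

$$\frac1{2\pi}\int_0^{2\pi}|z'|^2\,ds=\sum_k(k-t)^2|v_k|^2=t(1-t)+\sum_k k(k-1)|v_k|^2.$$

The last sum is nonnegative, and it vanishes only if $v_k=0$ for all $k\ne0,1$. In that case $|z|\equiv1$ forces $v_0\perp v_1$, and the two identities give the norms. ∎

Let $f$ be the inclusion of a Lagrangian torus $L$. Write the induced metric as $e^{2u}g_0$, with $g_0$ flat and of area 1. For a nonzero class $\gamma\in H_1(L)$, let $|\gamma|$ be its $g_0$-length, and put $m(\gamma)=|\gamma|^{-2}$. In the notation of the introduction,

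$$m(1)=\operatorname{Im}\tau\ge\tfrac{\sqrt3}2,\qquad m(\tau)=\frac{\operatorname{Im}\tau}{|\tau|^2}.$$

Consider the parallel loops $c_x(s)=f(x+s\gamma/2\pi)$, for $x\in L$. Since $|c_x'|^2=e^{2u}|\gamma|^2/4\pi^2$, Fubini's theorem gives

$$\int_L\Big(\frac1{2\pi}\int_0^{2\pi}|c_x'|^2\,ds\Big)\,dA_{g_0}(x)=\frac{\operatorname{Area}(L)}{4\pi^2m(\gamma)}. \tag{6}$$

By the Cauchy–Schwarz inequality, some loop in the class γ has length $l$ with

$$l^2\le\operatorname{Area}(L)/m(\gamma). \tag{7}$$

If $a(\gamma)=\pm\frac13$, then Lemma 1 and (6) give

$$\operatorname{Area}(L)\ \ge\ \frac{8\pi^2}{9}\,m(\gamma)=\frac{2}{\sqrt3}\,m(\gamma)\,A_0. \tag{8}$$

**Proposition 2.** *Let $L$ be monotone, and suppose that some shortest class of $g_0$ has nonzero action. Then $\operatorname{Area}(L)\ge A_0$, with equality only if $L$ is congruent to $T$.*

*Proof.* A shortest class has $m\ge\sqrt3/2$, so the inequality follows from (8).

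Suppose equality holds. Then $\operatorname{Im}\tau=\sqrt3/2$, so the lattice is hexagonal. Up to sign it has three shortest classes, and any two of them form a basis. Since $a\not\equiv0$, at least two have nonzero action. After choosing signs we obtain a basis $\delta_1,\delta_2$ of shortest classes with $a(\delta_1)=a(\delta_2)=\frac13$. The angle between them is $60^\circ$ or $120^\circ$.

Use coordinates $x=(s_1\delta_1+s_2\delta_2)/2\pi$. Since $f^*\omega=0$, the map $f$ has a horizontal lift $z:\mathbb R^2\to S^5$. By (6) and continuity, equality holds in Lemma 1 on every coordinate line. Therefore

$$z=e^{-i(s_1+s_2)/3}\big(v_{00}+v_{10}e^{is_1}+v_{01}e^{is_2}+v_{11}e^{i(s_1+s_2)}\big).$$

Apply the equality statement of Lemma 1 in the variable $s_1$. For every $s_2$, the vectors

$$v_{00}+v_{01}e^{is_2}\qquad\text{and}\qquad v_{10}+v_{11}e^{is_2}$$

are orthogonal, with squared norms $\frac23$ and $\frac13$.

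Constancy of these norms gives $v_{00}\perp v_{01}$ and $v_{10}\perp v_{11}$. The coefficients of $e^{\pm is_2}$ in their inner product give $v_{00}\perp v_{11}$ and $v_{01}\perp v_{10}$. Exchanging the two variables gives the remaining two orthogonality relations.

So the four vectors are mutually orthogonal. Put $\rho=|v_{11}|^2$. Then

$$|v_{10}|^2=|v_{01}|^2=\tfrac13-\rho,\qquad|v_{00}|^2=\tfrac13+\rho,$$

and

$$|\partial_1z|^2=|\partial_2z|^2=\tfrac29,\qquad\operatorname{Re}\langle\partial_1z,\partial_2z\rangle=\rho-\tfrac19.$$

Conformality gives $\rho-\frac19=\pm\frac19$. The value $\rho=\frac29$ would give four nonzero orthogonal vectors in ℂ³, which is impossible. Hence $\rho=0$. The vectors $\sqrt3\,v_{00},\sqrt3\,v_{10},\sqrt3\,v_{01}$ then form a unitary basis in which $L$ is the Clifford torus. ∎

## 4. Short loops with zero action

**Proposition 3.** *Let $L$ be a monotone torus. Suppose it contains a loop of length $l<2\pi$ whose class $\gamma\in H_1(L)$ is primitive and has zero action. Then*

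$$\operatorname{Area}(L)\ \ge\ 8\pi\left(\sqrt{1-\frac{l^2}{4\pi^2}}-\frac23\right).$$

The right side tends to $8\pi/3>A_0$ as $l\to0$.

*Proof.*

**Step 1: a small spanning disc.** By (5), the loop has a closed horizontal lift to $S^5$, also of length $l$. Fill this lift using (F), and project the filling to ℂP². The projection is 1-Lipschitz. We obtain a disc $S$ with boundary class γ and

$$\operatorname{Area}(S)\le2\pi-\sqrt{4\pi^2-l^2},\qquad\int_S\omega=\tfrac12\oint\alpha=0. \tag{9}$$

**Step 2: a holomorphic disc.** Complete γ to a basis $\gamma,\gamma'$ of $H_1(L)$. Since $a\not\equiv0$, we may choose the sign of $\gamma'$ so that $a(\gamma')=\frac13$. Choose $B\in H_2(\mathbb{CP}^2,L)$ with $\partial B=\gamma'$ and $\omega(B)=\pi/3$.

By (4), the classes $B,[S],\Lambda$ form a basis of $H_2(\mathbb{CP}^2,L)$. Their symplectic areas are $\pi/3$, $0$ and $\pi$. So every class of symplectic area $\pi/3$ has the form

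$$\beta=(1-3d)B+k[S]+d\Lambda,\qquad d,k\in\mathbb Z. \tag{10}$$

Apply this to the classes $\beta_i$ in (D). The $\gamma'$-component of $\sum w_i\,\partial\beta_i=0$ reads

$$\sum_i w_i(1-3d_i)=0.$$

Hence some $d_i\ge1$. Fix a holomorphic disc $D$ of area $\pi/3$ whose class β has $d\ge1$.

**Step 3: every complex line meets $L\cup S\cup D$.** Suppose that a line ℓ misses all three. Since ℓ misses $L$, intersection with ℓ is a homomorphism $H_2(\mathbb{CP}^2,L)\to\mathbb Z$. It satisfies

$$\ell\cdot\Lambda=1,\qquad\ell\cdot[S]=0,\qquad\ell\cdot\beta=0.$$

By (10),

$$\ell\cdot B=\frac{d}{3d-1}.$$

For $d\ge1$ this lies strictly between 0 and 1, so it is not an integer. This is a contradiction.

**Step 4: counting lines.** By Step 3, (C1) and (C2),

$$1\le\frac{\operatorname{Area}(L)}{4\pi}+\frac{\operatorname{Area}(S)}{\pi}+\frac13.$$

Substituting (9) proves the proposition. ∎

## 5. Proofs of Theorem A and the Corollary

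### Proof of Theorem A

If $a(1)\ne0$, apply Proposition 2. Otherwise $a(1)=0$, and so $a(\tau)\ne0$. Since $L$ is not exceptional, one of the following cases occurs.

**Case $|\tau|=1$.** Then τ is also a shortest class, and Proposition 2 applies.

**Case $\operatorname{Im}\tau>\frac{\sqrt3}2|\tau|^2$.** Then $m(\tau)>\sqrt3/2$, and (8) gives $\operatorname{Area}(L)>A_0$.

**Case $\operatorname{Im}\tau\ge16/5$.** Suppose that $\operatorname{Area}(L)\le A_0$. By (7), the primitive class $1$ contains a loop whose length satisfies

$$\frac{l^2}{4\pi^2}\le\frac5{16}\cdot\frac1{3\sqrt3}<0.0602.$$

Since $0.9694^2<0.9398$, Proposition 3 gives

$$\frac{\operatorname{Area}(L)}{8\pi}>0.9694-\frac23>0.3027.$$

But $A_0/8\pi=\pi/(6\sqrt3)<0.3024$. This contradiction shows that $\operatorname{Area}(L)>A_0$. ∎

### The size of the exceptional set

An oriented monotone torus determines a conformal torus together with the index-3 sublattice $\ker a$. Such pairs form the modular curve $\mathbb H/\Gamma_0(3)$, which has hyperbolic area $4\pi/3$.

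Write $\tau=x+iy$. Up to boundary points, (2) describes the region

$$|x|\le\tfrac12,\qquad\tfrac1{\sqrt3}+\sqrt{\tfrac13-x^2}\ \le\ y<\tfrac{16}5,$$

taken on the one sheet, out of four, where $a(1)=0$. Its area is

$$\iint\frac{dx\,dy}{y^2}=\frac{2\pi}3-\frac2{\sqrt3}-\frac5{16}=0.627\ldots$$

This is less than 15% of $4\pi/3$.

### Proof of the Corollary

**Case 1.** On $T$ we have

$$|k_1\gamma_1+k_2\gamma_2|^2=\tfrac2{\sqrt3}(k_1^2-k_1k_2+k_2^2),\qquad a(k_1\gamma_1+k_2\gamma_2)=\tfrac13(k_1+k_2).$$

If the action vanishes, then $k_1^2-k_1k_2+k_2^2$ is divisible by 3. So every nonzero class with zero action has $m\le1/(2\sqrt3)$ on $T$.

The number $1/m(\gamma)$ is the extremal length of γ. A 3-quasiconformal map changes extremal length by a factor of at most 3. Hence every such class has $m\le\sqrt3/2$ on $\varphi(T)$.

An exceptional torus has $a(1)=0$ and $m(1)>\sqrt3/2$. So $\varphi(T)$ is not exceptional, and Theorem A applies.

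**Case 2.** By Theorem A, we may assume that $\varphi(T)$ is exceptional. Then some class γ has $a(\gamma)=0$ and $m(\gamma)>\sqrt3/2$.

Let $\varphi\circ c$ be any loop in this class, where $c$ is a loop on $T$. The loops $\varphi_s\circ c$ all have zero action, so they have closed horizontal lifts that vary continuously with $s$. The coordinates of these lifts never vanish. Their winding numbers $n_0,n_1,n_2$ are therefore independent of $s$.

At $s=0$, horizontality gives $n_0+n_1+n_2=0$. The $n_j$ are not all zero, because $\gamma\ne0$. Hence $\sum n_j^2\ge2$.

Over $N$ we have $|dz|^2\ge\frac19\sum_j(d\arg z_j)^2$. So $\varphi\circ c$ has length at least $2\sqrt2\,\pi/3$. Now (7) gives

$$\operatorname{Area}\varphi(T)\ge\frac{8\pi^2}9\,m(\gamma)>A_0.$$

**Case 3.** The cyclic permutation restricts to an isometry of $\varphi(T)$ that permutes the three classes $\varphi_*\gamma_j$. These classes generate the lattice, sum to zero, and have equal flat lengths. So the lattice is hexagonal and $|\tau|=1$. Theorem A applies. ∎

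## 6. Proof of Theorem B

We first show that

$$r\ge3pq-q\ge2pq. \tag{11}$$

If $p=q=1$, then $r=2$ and (11) holds. Otherwise consider the polynomial $X^2-3pqX+p^2+q^2$, whose roots are $r$ and $3pq-r$. Its value at $X=q$ is $2q^2+p^2-3pq^2<0$, so $q$ lies strictly between the roots. Since $r\ge q$, this gives $3pq-r<q$, which proves (11).

Let $\beta_1,\beta_2,\beta_3$ be the classes from (D2), transported to $L$. Represent them by holomorphic discs $D_1,D_2,D_3$ of area $\pi/3$.

By (4), the class $p^2\beta_1+q^2\beta_2+r^2\beta_3$ is a multiple of Λ. Comparing areas and using the Markov equation gives

$$p^2\beta_1+q^2\beta_2+r^2\beta_3=pqr\,\Lambda.$$

Let $U$ be the set of lines disjoint from $L$. For $\ell\in U$, put $\lambda_i=\ell\cdot\beta_i$. By positivity of intersections, the $\lambda_i$ are nonnegative integers. They satisfy

$$p^2\lambda_1+q^2\lambda_2+r^2\lambda_3=pqr.$$

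By (11), $r^2>pqr$. Hence $\lambda_3=0$, and

$$p^2\lambda_1+q^2\lambda_2=pqr\qquad\text{for every }\ell\in U. \tag{12}$$

For almost every $\ell\in U$, the integer $\lambda_i$ is the number of points of $D_i$ that map to ℓ. So (C3) gives $\int_U\lambda_i\,d\mathbf P\le\frac13$. Integrating (12) over $U$, we obtain

$$\mathbf P(U)\le\frac{p^2+q^2}{3pqr}=1-\frac r{3pq}.$$

Finally, (C2) and (11) give

$$\operatorname{Area}(L)\ge4\pi\big(1-\mathbf P(U)\big)\ge\frac{4\pi r}{3pq}\ge\frac{8\pi}3.\qquad∎$$

## 7. Proof of Theorem C

Let $L=\varphi(T_t)$, with inclusion $f$ and flat metric $g_0$ of area 1. Write $\gamma_j$ for $\varphi_*\gamma_j$, so that $a(\gamma_j)=t_j$. Put

$$\sigma_0=-g_0(\gamma_1,\gamma_2),\qquad\sigma_1=-g_0(\gamma_2,\gamma_0),\qquad\sigma_2=-g_0(\gamma_0,\gamma_1).$$

The non-obtuse hypothesis says that all $\sigma_j\ge0$.

The Gram matrix of $\gamma_1,\gamma_2$ has determinant 1. Inverting it shows that every smooth map $h$ from $L$ to a Riemannian manifold satisfies

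$$|dh|_{g_0}^2=\sum_j\sigma_j\,|dh(\gamma_j)|^2.$$

Let $h:(L,g_0)\to T_t$ be an affine diffeomorphism that matches the classes $\gamma_j$. The orbit circles of $T_t$ have length $2\pi\sqrt{t_j(1-t_j)}$, so $|dh(\gamma_j)|^2=4\pi^2t_j(1-t_j)$.

The map $f$ is conformal. Averaging Lemma 1 over parallel loops in each class $\gamma_j$ gives

$$2\operatorname{Area}(L)=\int_L|df|^2_{g_0}\,dA_{g_0}\ \ge\ 4\pi^2\sum_j\sigma_jt_j(1-t_j)=\int_L|dh|^2_{g_0}\,dA_{g_0}\ \ge\ 2\operatorname{Area}(T_t).$$

Suppose equality holds. Then $h$ is conformal. On $T_t$ the inner product of $\gamma_j$ and $\gamma_k$ is $-4\pi^2t_jt_k<0$ for $j\ne k$, so all $\sigma_j>0$. Equality therefore holds in Lemma 1 in all three directions.

In coordinates $x=(s_1\gamma_1+s_2\gamma_2)/2\pi$, expand a horizontal lift of $f$ as

$$z=\sum_{k\in\mathbb Z^2}v_k\,e^{i(k_1-t_1)s_1+i(k_2-t_2)s_2}.$$

A coefficient $v_k$ can be nonzero only if $k_1$, $k_2$ and $1-k_1-k_2$ all lie in $\{0,1\}$. This leaves $v_{00}$, $v_{10}$ and $v_{01}$. These three vectors are mutually orthogonal because $|z|\equiv1$. Horizontality shows that their squared norms are $t_0,t_1,t_2$. Hence $L$ is congruent to $T_t$. ∎
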